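\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Alg}{C^{*}\mathbf{Alg}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\CoShv}{\mathrm{CoShv}}
\newcommand{\Open}{\mathrm{Open}}
\newcommand{\LCH}{\mathrm{LCH}}
\newcommand{\CAlg}{\mathbf{CAlg}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Sk}{\mathbf{Sk}}
\newcommand{\St}{\mathbf{St}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\PrL}{\mathbf{Pr}^{L}_{\mathrm{st}}}
\newcommand{\Fun}{\mathrm{Fun}}
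\newcommand{\map}{\mathrm{map}}
\newcommand{\Cofib}{\mathrm{Cofib}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator*{\colim}{colim}

\title{$E$-theory of $X$-$C^{*}$-algebras and the resolution of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bunke's theorem that $E$-theory over locally compact
Hausdorff spaces and $\EE$-valued sheaves form equivalent six-functor formalisms.
The functor from $E(X)$ to cosheaves has a left inverse by a resolution of the
diagonal, and a right inverse by Verdier duality and the convexity of cubes. The
six-functor axioms for $E$-theory follow from the comparison. We also give a direct
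proof of the companion theorem for unions of finite locales.
\end{abstract}

\tableofcontents

\section{Introduction}

An $X$-$C^{*}$-algebra over a locale $X$ is a $C^{*}$-algebra $A$ with a family of
ideals $A(U)$, indexed by the opens of $X$ and compatible with unions and finite
intersections. Let $\ee_{X}:X\Alg\to E(X)$ be the universal homological functor on
these algebras, and write $\ee:\Alg\to\EE$ if $X$ is a point. Sending $A$ to
$U\mapsto\ee(A(U))$ defines a functor
\[
s_{X}:E(X)\to\CoShv(X,\EE)\ .
\]
We give new proofs of the two main results of Bunke \cite[Thms.~1.1 and 1.2]{Bun26}.

\begin{theorem}\label{thm:fin}
If the locale $X$ is a union of finite open sublocales, then the natural functor
$s_{X}$ is an equivalence.
\end{theorem}

\begin{theorem}\label{thm:main}
On the category $\LCH$ of all locally compact Hausdorff spaces, pull-backs and
maximal balanced tensor products induce a six-functor formalism
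$E:\LCH^{\op}\to\CAlg(\PrL)$. There is an equivalence of six-functor formalisms
\[
\cB:\Shv(-,\EE)\xrightarrow{\ \simeq\ }E(-)\ .
\]
It identifies $s_{X}$ with Verdier duality, and the functors $f_{!}$ for sheaves
with those induced by the push-forward of algebras.
\end{theorem}

We first recall the background and then describe the argument.

$E$-theory goes back to Higson \cite{Hig} and Connes--Higson \cite{CH}. It was
extended to $C_{0}(X)$-algebras in \cite{PT}, and to separable algebras over second
countable, possibly non-Hausdorff spaces in \cite{DM}. The stable $\infty$-category
$\EE$ was constructed in \cite{Bun23} and shown to be dualizable in \cite{BD}.

The proof of Theorem~\ref{thm:main} in \cite{Bun26} verifies the hypotheses of a
recognition theorem of Bunke--Volpe \cite{BV}, which builds on \cite{Zhu}. The base
change and projection formulas are established first, using Fell bundles. They are
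combined with recollement and exhaustion theorems for $E(X)$. The conservativity of
$s_{X}$ is deduced from Theorem~\ref{thm:fin} by approximating $X$ with finite
spaces, a step which needs several auxiliary categories of algebras over posets.
The recognition theorem is then applied, using the dualizability of $\EE$. It is
observed in \cite{BV} that homotopy invariance can replace this last hypothesis.

Our proof uses none of these results. The algebras $C_{0}(U)\otimes B$ define a
symmetric monoidal transformation $\cB$ for formal reasons, and we make two
calculations.
\begin{enumerate}
\item The composition $s_{X}\cB_{X}$ is Verdier duality, so $s_{X}$ has a right
inverse (Proposition~\ref{prop:right}). This reduces to the case of a cube, where
it holds because convex sets are contractible.
\item Every $X$-$C^{*}$-algebra $A$ fits into an exact sequence
\begin{equation}\label{eq:diag}
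0\to\overline{\sum_{U\cap V=\emptyset}C_{0}(U)\otimes A(V)}
\to C_{0}(X)\otimes A\to A\to0\ .
\end{equation}
This expresses $\ee_{X}(A)$ in terms of the cosheaf $V\mapsto\ee(A(V))$, so $s_{X}$
has a left inverse (Proposition~\ref{prop:left}).
\end{enumerate}
Hence $s_{X}$ and $\cB_{X}$ are equivalences. Being a six-functor formalism is a
property of a functor $\LCH^{\op}\to\CAlg(\PrL)$, so $E$ inherits it from sheaves.
Apart from general category theory and standard facts about $C^{*}$-algebras, we
quote only the sheaf theory stated in Facts~\ref{fact:shv} and \ref{fact:six}.

Several ingredients come from earlier work. The transformation $\cB$ is the one
considered in \cite{Bun26,BV}. The ideal in \eqref{eq:diag} occurs in
\cite[Sec.~5.8]{Bun26}, where it serves to prove the exactness of pull-backs. Our
use of it to invert $s_{X}$ is modelled on Beilinson's resolution of the diagonal
\cite{Bei}; compare also the approach to Verdier duality in \cite{Aok}. The
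identification of $\ee(C_{0}(X))$ with compactly supported cohomology, which
underlies the first calculation, is known. In \cite[Sec.~9]{AMN} it is obtained,
even equivariantly, from a uniqueness theorem for dualizable coefficients that goes
back to Clausen and Efimov. Embedding into a cube is a standard device in that
context. Our proof of Theorem~\ref{thm:fin} uses the adjunctions and the filtration
by skyscraper algebras of Meyer--Nest \cite{MN}.

\section{$X$-$C^{*}$-algebras and $E$-theory}

\subsection{$X$-$C^{*}$-algebras}

We write $\Alg$ for the category of possibly non-unital $C^{*}$-algebras and
$\otimes$ for the maximal tensor product. This tensor product preserves exact
sequences and filtered colimits in each variable, and filtered colimits of exact
sequences are exact \cite[II.8.2, II.9.6]{Bla}. Ideals are closed and two-sided.
They form a frame $I(A)\cong\Open(\mathrm{Prim}(A))$, and $I\cap J$ is the closed
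span of $IJ$. For a locale $X$ we denote its frame by $\Open(X)$ and use
set-theoretic notation for the operations.

\begin{ddd}
An $X$-$C^{*}$-algebra is a $C^{*}$-algebra $A$ with a frame morphism
$A(-):\Open(X)\to I(A)$. The morphisms of the category $X\Alg$ are the
homomorphisms $\phi:A\to B$ with $\phi(A(U))\subseteq B(U)$ for all $U$. A sequence
$0\to A\to B\to C\to0$ in $X\Alg$ is exact if $A\to B$ is a kernel of $B\to C$ and
$B\to C$ is a cokernel of $A\to B$.
\end{ddd}

For an ideal $J$ of $A$, a $C^{*}$-algebra $N$ and a filtered system $(A_{i})_{i}$
we set
\begin{align*}
J(U)&:=J\cap A(U)\ , & (A/J)(U)&:=(A(U)+J)/J\ ,\\
(A\otimes N)(U)&:=A(U)\otimes N\ , & (\colim_{i}A_{i})(U)&:=\colim_{i}A_{i}(U)\ .
\end{align*}
The first two formulas define frame morphisms by the distributivity of $I(A)$. The
other two clearly preserve joins, and they preserve finite meets because
intersections of ideals are spanned by products. With these structures, the kernel
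of a morphism, the quotient by the ideal generated by its image, and
$\colim_{i}A_{i}$ have the respective universal properties in $X\Alg$.
Consequently, a sequence is exact, or a filtered cocone is a colimit, if and only
if this holds after evaluation at every $U$.

We call a functor $\Phi:X\Alg\to Y\Alg$ \emph{admissible} if it preserves exact
sequences and filtered colimits, and if there are natural isomorphisms
$\Phi(A\otimes N)\cong\Phi(A)\otimes N$. Examples are the evaluations
$\ev_{U}:X\Alg\to\Alg$ and the push-forward along a map $f:X\to Y$, given by
$(f_{!}A)(U):=A(f^{-1}U)$.

\subsection{The $E$-theory functor}

\begin{ddd}\label{def:hom}
A functor from $X\Alg$ to a cocomplete stable $\infty$-category is homological if:
\begin{enumerate}
\item It preserves the zero object and sends exact sequences to cofibre sequences.
\item It preserves filtered colimits.
\item It inverts the inclusions $A\to A\otimes C([0,1])$ of constant functions and
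the corner inclusions $A\to A\otimes\mathbb K$, where $\mathbb K$ denotes the
compact operators on $\ell^{2}$.
\end{enumerate}
\end{ddd}

\begin{rem}
This agrees with \cite[Sec.~2.2]{Bun26}. Inverting all maps
$A\to A\otimes C([0,1])$ is equivalent to inverting all homotopy equivalences, and
the preservation of finite products follows from exactness.
\end{rem}

Each of these conditions says that certain cocones become colimits, if we view a
morphism as a cocone on a one-point diagram. A \emph{sketch} is a possibly large
$\infty$-category with a collection of marked cocones on small diagrams, closed
under equivalence. Sketches and functors preserving marked cocones form an
$\infty$-category $\Sk$. It is symmetric monoidal: on $\cA\times\cA'$ we mark the
cocones which are marked in one variable and constant in the other. Preserving
marked cocones is a property. So a diagram in $\CAlg(\Cat_{\infty})$ whose values
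are equipped with markings lifts to $\CAlg(\Sk)$ as soon as its functors and tensor
products preserve marked cocones in each variable.

By marking all small colimit cocones, we regard cocomplete stable
$\infty$-categories as a full subcategory $\St$ of $\Sk$. By
Lemma~\ref{lem:L} the inclusion has a symmetric monoidal left adjoint
\[
L:\Sk\to\St\ .
\]

\begin{ddd}
We mark in $X\Alg$ the cocones occurring in Definition~\ref{def:hom}. The
$E$-theory functor is the unit $\ee_{X}:X\Alg\to E(X):=L(X\Alg)$.
\end{ddd}

Thus restriction along $\ee_{X}$ identifies colimit-preserving functors
$E(X)\to\cC$ with homological functors $X\Alg\to\cC$, for every $\cC$ in $\St$.
Admissible functors preserve marked cocones. Since the universal property is an
equivalence of functor categories, admissible functors and adjunctions between them
descend to $E$-theory. The category $\EE=E(*)$ is presentable by
Lemma~\ref{lem:pres}.

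\section{Cosheaves}

\subsection{The cosheaf of ideals}

\begin{ddd}\label{def:cosh}
A cosheaf on a frame $\Lambda$ is a functor $G$ from $\Lambda$ to a cocomplete
$\infty$-category which sends the least element to an initial object, sends
directed joins to colimits, and satisfies
$G(u)\sqcup_{G(u\wedge v)}G(v)\xrightarrow{\simeq}G(u\vee v)$ for all $u,v$.
\end{ddd}

We write $\CoShv(X,\cC)$ for the $\cC$-valued cosheaves on $\Open(X)$. Their
colimits are computed objectwise, and we set $(f_{!}G)(U):=G(f^{-1}U)$. A
$\cC$-valued sheaf is a $\cC^{\op}$-valued cosheaf. The following is a form of the
well-known principle that descent holds for families closed under intersections.

\begin{lem}\label{lem:meet}
Let $G$ be a cosheaf on $\Lambda$, let $P$ be a poset with binary meets, and let
$u:P\to\Lambda$ preserve binary meets. Then
$\colim_{p\in P}G(u(p))\to G(\bigvee_{p\in P}u(p))$ is an equivalence.
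\end{lem}

\begin{proof}
For a downward closed subset $S$ of $P$ consider the map
\[
\theta_{S}:\colim_{p\in S}G(u(p))\to G\Big(\bigvee_{p\in S}u(p)\Big)\ .
\]
Both sides are cosheaves on the frame of downward closed subsets. For the left side
this holds because the nerve of a union of such subsets is the union of their
nerves. For the right side it holds because $S\mapsto\bigvee_{p\in S}u(p)$
preserves joins and binary meets.

The map $\theta_{S}$ is an equivalence for $S=\emptyset$ and for $S=P_{\le p}$.
Since $P_{\le p}\cap P_{\le q}=P_{\le p\wedge q}$, induction on $n$ gives the same
for a union of $n$ subsets $P_{\le p}$. Finally, $P$ is the directed union of these
finite unions.
\end{proof}

\begin{lem}\label{lem:ideals}
For $A$ in $X\Alg$, the functor $I(A)\ni J\mapsto\ee_{X}(J)\in E(X)$ is a cosheaf.
\end{lem}

\begin{proof}
We have $\ee_{X}(0)\simeq0$. By distributivity, $J\mapsto J(U)$ preserves joins for
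every $U$. Hence a directed join of ideals is a filtered colimit in $X\Alg$, and
$J/(I\cap J)\to(I+J)/I$ is an isomorphism in $X\Alg$. By exactness the maps
$\ee_{X}(I\cap J)\to\ee_{X}(J)$ and $\ee_{X}(I)\to\ee_{X}(I+J)$ therefore have the
same cofibre, which gives the push-out condition.
\end{proof}

Applied over a point, the lemma shows that $U\mapsto\ee(A(U))$ is a cosheaf on $X$.
This construction is homological in $A$ and natural with respect to push-forward.
It therefore induces colimit-preserving functors
\[
s_{X}:E(X)\to\CoShv(X,\EE)\ ,\qquad s_{X}(\ee_{X}(A))(U)\simeq\ee(A(U))\ ,
\]
which form a natural transformation of functors on locales.

\subsection{Unions of finite locales}

This subsection is not used in the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
Call an open $U$ finite if it contains only finitely many opens. Set
$U^{-}:=\bigcup_{V\subsetneq U}V$, and call a finite open $U$ irreducible if
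$U^{-}\ne U$. If an irreducible $U$ is contained in a union of opens, then it is
contained in one of them. It therefore defines a point of $X$. The push-forward
$i_{U}$ along this point is given, for algebras as well as for cosheaves, by
\[
(i_{U}B)(W)=B\ \text{ if }U\subseteq W\ ,\qquad(i_{U}B)(W)=0\ \text{ otherwise.}
\]
In both cases $i_{U}$ is left adjoint to $\ev_{U}$, with invertible unit. The
adjunction for algebras descends to $i_{U}:\EE\rightleftarrows E(X):\ev_{U}$. Since
$s_{X}i_{U}\simeq i_{U}$ and $\ev_{U}s_{X}\simeq\ev_{U}$, the map
\begin{equation}\label{eq:ff}
s_{X}:\map(i_{U}b,M)\to\map(s_{X}i_{U}b,s_{X}M)
\end{equation}
is an equivalence for all $b$ in $\EE$ and $M$ in $E(X)$. Indeed, $\ev_{U}$
identifies both sides with $\map(b,\ev_{U}M)$.

We claim that the objects $i_{U}b$ generate both $E(X)$ and $\CoShv(X,\EE)$ as
localizing subcategories. For $A$ in $X\Alg$, or for a cosheaf $G$, put
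\[
\Phi(U):=\ee_{X}(A(U))\ ,\qquad\text{respectively}\qquad\Phi(U):=G(U\cap-)\ .
\]
In either case $\Phi$ is a cosheaf, and it suffices to show that $\Phi(X)$ belongs
to the generated subcategory. If $U$ is irreducible, then
$\Cofib(\Phi(U^{-})\to\Phi(U))$ lies in the image of $i_{U}$, because
$U\cap W=U^{-}\cap W$ whenever $U\not\subseteq W$. By Lemma~\ref{lem:meet},
\[
\Phi(U^{-})\simeq\colim_{V\subsetneq U}\Phi(V)\ ,\qquad
\Phi(X)\simeq\colim_{U\text{ finite}}\Phi(U)\ .
\]
By induction on the number of opens in $U$, the first formula shows that $\Phi(U)$
belongs to the generated subcategory for every finite $U$. The second formula then
proves the claim.

As $s_{X}$ preserves colimits, \eqref{eq:ff} and the claim for $E(X)$ show that it
is fully faithful. The claim for cosheaves shows that it is essentially surjective.
\end{proof}

\section{Locally compact Hausdorff spaces}

From now on all spaces belong to $\LCH$.

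\subsection{Tensor products and the $f^{*}$-functoriality}

By the Dauns--Hofmann theorem, $X\Alg$ is the category of $C^{*}$-algebras $A$ with
a non-degenerate homomorphism $C_{0}(X)\to Z(M(A))$, and of $C_{0}(X)$-linear
homomorphisms. The ideals are $A(U)=C_{0}(U)A$, see
\cite[Sec.~2.1, Prop.~2.11, Lem.~2.25]{MN}. In particular bijective morphisms are
isomorphisms. Hence exact sequences and filtered colimits are detected on the
underlying $C^{*}$-algebras.

For $A,B$ in $X\Alg$ the tensor product $A\otimes B$ is an algebra over
$X\times X$. The maximal balanced tensor product is its restriction to the diagonal
$\Delta$,
\[
A\otimes_{X}B:=(A\otimes B)/J(A,B)\ ,\qquad
J(A,B):=(A\otimes B)((X\times X)\setminus\Delta)\ .
\]
The functions $g\otimes1-1\otimes g$ for $g$ in $C_{0}(X)$ have common zero set
$\Delta$. So $J(A,B)$ is the ideal generated by the balancing relations
$ga\otimes b-a\otimes gb$. Since $X$ is Hausdorff, the complement of $\Delta$ is the
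union of the products $U\times V$ of disjoint opens. Hence we also have
\begin{equation}\label{eq:J}
J(A,B)=\overline{\sum_{U\cap V=\emptyset}A(U)\otimes B(V)}\ .
\end{equation}
For $f:Y\to X$ the pull-back is $f^{*}A:=f_{!}C_{0}(Y)\otimes_{X}A$, with $C_{0}(Y)$
acting on the first factor. These are the usual operations, which \cite{Bun26}
describes in terms of bundles.

\begin{lem}\label{lem:tensor}\mbox{}
\begin{enumerate}
\item The functors $-\otimes_{X}B$ and $f^{*}$ are admissible.
\item Multiplication induces an isomorphism $C_{0}(U)\otimes_{X}A\cong A(U)$ for
every open $U$.
\item The sequence \eqref{eq:diag} is exact in $X\Alg$, where $C_{0}(X)$ acts on
the first tensor factors.
\end{enumerate}
\end{lem}

\begin{proof}
1. The functors $A\mapsto A\otimes B\in(X\times X)\Alg$ and $A\mapsto J(A,B)\in\Alg$
are admissible, the second being an evaluation of the first. Their quotient
preserves exact sequences by the $3\times3$ lemma. It commutes with filtered
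colimits and with $-\otimes N$, since these operations are exact. The same argument
applies to $f^{*}$.

2. The multiplication map has dense range. Let $z=\sum_{i}g_{i}\otimes a_{i}$ be a
finite sum, and let $(u_{\lambda})$ be an approximate unit of $C_{0}(U)$. In the
balanced tensor product we have
\[
[z]=\lim_{\lambda}\Big[\sum_{i}u_{\lambda}g_{i}\otimes a_{i}\Big]
=\lim_{\lambda}\Big[u_{\lambda}\otimes\sum_{i}g_{i}a_{i}\Big]\ .
\]
Thus $\|[z]\|\le\|\sum_{i}g_{i}a_{i}\|$, and the map is isometric.

3. Combine Assertion 2 for $U=X$ with \eqref{eq:J}.
\end{proof}

\begin{prop}\label{prop:mon}
The operations $\otimes_{X}$ and $f^{*}$ make $X\mapsto X\Alg$ a functor
$\LCH^{\op}\to\CAlg(\Sk)$. The functors
\[
(\Open(X),\cap)\to(X\Alg,\otimes_{X})\ ,\qquad U\mapsto C_{0}(U)\ ,
\]
form a natural transformation of $\CAlg(\Cat_{\infty})$-valued functors.
\end{prop}

\begin{proof}
By the exactness of $\otimes$, an iterated balanced tensor product is the quotient
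of the unbalanced one by all balancing relations, whatever the bracketing. So the
associator and the symmetry of $\otimes$ descend. Lemma~\ref{lem:tensor}.2 provides
the unit constraint and $\id^{*}\cong\id$. Cancelling factors $C_{0}(Y)$ or
$C_{0}(X)$ by the same lemma, we obtain for $g:Z\to Y$ and $f:Y\to X$ isomorphisms
\[
g^{*}f^{*}A\cong(fg)^{*}A\ ,\quad
f^{*}A\otimes_{Y}f^{*}B\cong f^{*}(A\otimes_{X}B)\ ,\quad
f^{*}C_{0}(X)\cong C_{0}(Y)\ .
\]
The lemma also gives $C_{0}(U)\otimes_{X}C_{0}(V)\cong C_{0}(U\cap V)$ and
$f^{*}C_{0}(U)\cong C_{0}(f^{-1}U)$.

On elementary tensors all these maps just reorder factors and multiply by
functions, exactly as for modules over commutative rings. Hence the coherence
diagrams commute on elementary tensors, and therefore everywhere by density. As the
categories involved are ordinary categories, no higher coherences arise. Marked
cocones are preserved by Lemma~\ref{lem:tensor}.1.
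\end{proof}

\subsection{Constant sheaves}

We make $\Open(X)$ a sketch by marking the cocones in Definition~\ref{def:cosh}.
For an open $U$ of $X$ and a coefficient object $b$, let $b_{U}$ be the constant
sheaf on $U$ with value $b$, extended by zero to $X$. The following facts hold with
any $\cC$ in $\CAlg(\PrL)$ in place of $\EE$.

\begin{fact}\label{fact:shv}\mbox{}
\begin{enumerate}
\item\label{it:univ} (\cite[Sec.~2]{Vol}) The cosheaf $U\mapsto\mathbb S_{U}$ is
universal, that is, $\Shv(X,\Sp)\simeq L(\Open(X))$. The tensor product and the
pull-backs are those induced by $\cap$ and $f^{-1}$. Moreover
$\Shv(-,\EE)\simeq\Shv(-,\Sp)\otimes\EE$, with $b_{U}\simeq\mathbb S_{U}\otimes b$.
\item\label{it:verdier} (Verdier duality, \cite[Thm.~5.5.5.1]{HA},
\cite[Sec.~5]{Vol}) Compactly supported sections define an equivalence
$\cV_{X}:\Shv(X,\EE)\to\CoShv(X,\EE)$, $F\mapsto\Gamma_{c}(-,F)$. Its inverse is
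\[
\cV_{X}^{-1}(G)(U)\simeq\lim_{K\subseteq U\text{ compact}}
\Cofib\big(G(X\setminus K)\to G(X)\big)\ .
\]
\item\label{it:loc} (Localization, \cite[Secs.~4 and 6]{Vol}) For opens
$V\subseteq U$ there is a natural cofibre sequence
$\Gamma_{c}(V,F)\to\Gamma_{c}(U,F)\to\Gamma_{c}(U\setminus V,F_{|U\setminus V})$.
\end{enumerate}
\end{fact}

\begin{prop}\label{prop:const}
There is an equivalence $\Gamma_{c}(W,\ee(B)_{X})\simeq\ee(C_{0}(W)\otimes B)$,
natural in $W$ in $\Open(X)$ and $B$ in $\Alg$.
\end{prop}

\begin{proof}
We first treat a cube $Q=[0,1]^{T}$, where $T$ is any set. Let $F$ be the sheaf
corresponding under $\cV_{Q}$ to the cosheaf $W\mapsto\ee(C_{0}(W)\otimes B)$. By
Fact~\ref{fact:shv}.\ref{it:verdier} and the exactness of $\ee$,
\[
F(U)\simeq\lim_{K\subseteq U\text{ compact}}\ee(C(K)\otimes B)\ .
\]
The constant functions give a map $\alpha:\ee(B)\to F(Q)$, natural in $B$. We must
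show that its adjoint $\ee(B)_{Q}\to F$ is an equivalence.

An open box is a product of relatively open subintervals of $[0,1]$, all but
finitely many of which equal $[0,1]$. Let $\cU$ be the poset of non-empty open
boxes. For $U$ in $\cU$, the products $K\subseteq U$ of non-empty compact intervals
are cofinal among the compact subsets of $U$. They are contractible, so
$B\to C(K)\otimes B$ is a homotopy equivalence for each of them. Thus $\alpha$
identifies $F_{|\cU}$ with the constant functor with value $\ee(B)$.

The open boxes form a basis closed under intersections. For every sheaf $F'$ and
open $V$, Lemma~\ref{lem:meet} with values in $\EE^{\op}$ therefore shows that
$F'(V)$ is the limit of $F'$ over the open boxes in $V$. The empty box can be
omitted since $F'(\emptyset)\simeq0$. So $F'$ is the right Kan extension of
$F'_{|\cU}$. As $Q$ is the largest element of $\cU$, we get
\[
\map(F,F')\simeq\map(F_{|\cU},F'_{|\cU})\simeq\map(\ee(B),F'(Q))\ ,
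\]
where the composition is induced by $\alpha$. This is the universal property of the
constant sheaf, and the case of a cube follows.

For general $X$ we use Urysohn's lemma to embed the one-point compactification
$X^{+}$ into a cube $Q$, and we set $O:=Q\setminus X^{+}$. For $W$ in $\Open(X)$ the
set $O\cup W$ is open in $Q$. The case of the cube identifies the two maps
\[
\Gamma_{c}(O,\ee(B)_{Q})\to\Gamma_{c}(O\cup W,\ee(B)_{Q})\ ,\qquad
\ee(C_{0}(O)\otimes B)\to\ee(C_{0}(O\cup W)\otimes B)\ ,
\]
naturally in $W$ and $B$. By localization and exactness their cofibres are
$\Gamma_{c}(W,\ee(B)_{X})$ and $\ee(C_{0}(W)\otimes B)$.
\end{proof}

\section{Functor formalisms}

\subsection{Six-functor formalisms}

We use the notion of \cite[Sec.~6]{Bun26}, in the presentable and stable case.

\begin{ddd}\label{def:six}
A functor $D:\LCH^{\op}\to\CAlg(\PrL)$ is a six-functor formalism if:
\begin{enumerate}
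\item For every open embedding $j$, the functor $j^{*}$ has a left adjoint $j_{!}$
satisfying base change and the projection formula.
\item For every proper map $p$, the functor $p^{*}$ has a colimit-preserving right
adjoint $p_{*}$ satisfying base change and the projection formula.
\item If such $j$ and $p$ have the same target and $j'$, $p'$ are their base
changes along each other, then the canonical map $j_{!}p'_{*}\to p_{*}j'_{!}$ is an
equivalence.
\end{enumerate}
A morphism of six-functor formalisms is a natural transformation whose
Beck--Chevalley maps for the functors $j_{!}$ and $p_{*}$ are equivalences.
\end{ddd}

\begin{fact}[{\cite[Sec.~6]{Vol}}]\label{fact:six}
The functor $\Shv(-,\EE)$ is a six-functor formalism. For $f:X\to Y$ its
exceptional push-forward satisfies $\cV_{Y}f_{!}\simeq f_{!}\cV_{X}$.
\end{fact}

\subsection{Comparison with sheaves}

\begin{constr}\label{constr:B}
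Applying $L$ to the functor of Proposition~\ref{prop:mon} gives
\[
E:\LCH^{\op}\to\CAlg(\St)\ ,
\]
and the functors $\ee_{X}$ form a symmetric monoidal natural transformation. By
Proposition~\ref{prop:mon}, the functors $U\mapsto\ee_{X}(C_{0}(U))$ then form a
symmetric monoidal natural transformation $\Open(-)\to E(-)$. Its components are
cosheaves by Lemma~\ref{lem:ideals}, so it lifts to $\CAlg(\Sk)$. By adjunction and
Fact~\ref{fact:shv}.\ref{it:univ} it extends to $\Shv(-,\Sp)\to E(-)$. Pull-back
along the maps $X\to*$ gives a second transformation, from the constant functor
$\EE$ to $E(-)$. Since the tensor product is the coproduct in $\CAlg(\St)$, the two
combine to
\[
\cB:\Shv(-,\EE)\simeq\Shv(-,\Sp)\otimes\EE\to E(-)\ .
\]
By Lemma~\ref{lem:tensor}.2 we have, naturally in $U$ and $B$,
\begin{equation}\label{eq:B}
\cB_{X}(\mathbb S_{U}\otimes\ee(B))\simeq
\ee_{X}\big(C_{0}(U)\otimes_{X}(C_{0}(X)\otimes B)\big)\simeq
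\ee_{X}(C_{0}(U)\otimes B)\ .
\end{equation}
\end{constr}

\begin{prop}\label{prop:right}
We have $s_{X}\cB_{X}\simeq\cV_{X}$.
\end{prop}

\begin{proof}
Both functors preserve colimits, and $\Shv(X,\EE)\simeq L(\Open(X)\times\Alg)$. So
it suffices to identify them on the objects $\ee(B)_{U}$, naturally in $U$ and $B$.
For $V$ in $\Open(X)$ we have natural maps
\[
\Gamma_{c}(V,\ee(B)_{U})\leftarrow\Gamma_{c}(U\cap V,\ee(B)_{U})
\to\Gamma_{c}(U\cap V,\ee(B)_{X})\ .
\]
The first is an equivalence by localization, because $\ee(B)_{U}$ restricts to zero
on $V\setminus U$. The second is an equivalence because $\ee(B)_{U}\to\ee(B)_{X}$ is
one over $U$. Proposition~\ref{prop:const} identifies the last term with
$\ee(C_{0}(U\cap V)\otimes B)$. By \eqref{eq:B} this is the value of
$s_{X}\cB_{X}(\ee(B)_{U})$ at $V$.
\end{proof}

Let $P$ be the poset of pairs $(U,V)$ of disjoint opens of $X$, ordered by
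componentwise inclusion. We define a colimit-preserving functor
$t_{X}:\CoShv(X,\EE)\to\Shv(X,\EE)$ by
\[
t_{X}(G):=\Cofib\Big(\colim_{(U,V)\in P}\mathbb S_{U}\otimes G(V)
\to\mathbb S_{X}\otimes G(X)\Big)\ .
\]

\begin{prop}\label{prop:left}
We have $\cB_{X}t_{X}s_{X}\simeq\id_{E(X)}$.
\end{prop}

\begin{proof}
For $A$ in $X\Alg$, formula \eqref{eq:B} gives
\[
\cB_{X}t_{X}s_{X}(\ee_{X}(A))\simeq
\Cofib\Big(\colim_{(U,V)\in P}\ee_{X}(C_{0}(U)\otimes A(V))
\to\ee_{X}(C_{0}(X)\otimes A)\Big)\ ,
\]
where $C_{0}(X)$ acts on the first tensor factors. The ideal
$C_{0}(U)\otimes A(V)$ of $C_{0}(X)\otimes A=C_{0}(X,A)$ consists of the functions
which vanish outside $U$ and take values in $A(V)$. Hence the map
\[
P\to I(C_{0}(X)\otimes A)\ ,\qquad(U,V)\mapsto C_{0}(U)\otimes A(V)\ ,
\]
preserves binary meets. By Lemmas~\ref{lem:meet} and \ref{lem:ideals}, the colimit
above is the value of $\ee_{X}$ on the join of these ideals. This join is the first
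term of \eqref{eq:diag}. By Lemma~\ref{lem:tensor}.3 the cofibre is therefore
$\ee_{X}(A)$.

All maps used are natural in $A$, so $\cB_{X}t_{X}s_{X}\ee_{X}\simeq\ee_{X}$. The
universal property of $\ee_{X}$ gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:right} and \ref{prop:left}, the functor $s_{X}$ has the
right inverse $\cB_{X}\cV_{X}^{-1}$ and the left inverse $\cB_{X}t_{X}$. Thus
$s_{X}$ and $\cB_{X}\simeq s_{X}^{-1}\cV_{X}$ are equivalences. In particular $E(X)$
is presentable, and $\cB$ is an equivalence of functors
$\LCH^{\op}\to\CAlg(\PrL)$.

The conditions in Definition~\ref{def:six} are invariant under equivalences of such
functors, and the Beck--Chevalley maps of a natural equivalence are invertible. By
Fact~\ref{fact:six}, $E$ is therefore a six-functor formalism and $\cB$ is an
equivalence of six-functor formalisms.

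Finally, let $f:X\to Y$ be a map and let $f_{!}:E(X)\to E(Y)$ be induced by the
push-forward of algebras. Then
\[
s_{Y}\cB_{Y}f_{!}\simeq\cV_{Y}f_{!}\simeq f_{!}\cV_{X}\simeq
f_{!}s_{X}\cB_{X}\simeq s_{Y}f_{!}\cB_{X}\ ,
\]
and hence $\cB_{Y}f_{!}\simeq f_{!}\cB_{X}$.
\end{proof}

\section{Technical lemmas}

We supply the two standard categorical statements used in the definition of $E(X)$.
As usual, $C^{*}$-algebras and index categories of colimits are small, while
sketches may belong to a larger universe.

\begin{lem}\label{lem:L}
The inclusion $\St\to\Sk$ has a left adjoint $L$. For $\cC$ in $\St$, restriction
identifies the category of colimit-preserving functors $L\cA\to\cC$ with the full
subcategory $\Fun^{\mathrm{sk}}(\cA,\cC)\subseteq\Fun(\cA,\cC)$ of morphisms of
sketches. The image of $\cA$ generates $L\cA$ as a localizing subcategory. The
functor $L$ is symmetric monoidal for the Lurie tensor product on $\St$, and the
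adjunction lifts to commutative algebras.
\end{lem}

\begin{proof}
By \cite[Prop.~5.3.6.2]{HTT} there is a universal functor from $\cA$ to a
cocomplete $\infty$-category which sends the marked cocones to colimits. Tensoring
its target with $\Sp$ gives the universal such functor with stable target, see
\cite[Sec.~2.1]{Vol}. This defines $L\cA$ and proves the universal property. By that
property the identity of $L\cA$ factors through the localizing subcategory
generated by $\cA$, which is thus all of $L\cA$.

The subcategory $\Fun^{\mathrm{sk}}(\cA',\cC)$ of $\Fun(\cA',\cC)$ is closed under
colimits and shifts, so it belongs to $\St$. We have
\[
\Fun^{\mathrm{sk}}(\cA\times\cA',\cC)\simeq
\Fun^{\mathrm{sk}}(\cA,\Fun^{\mathrm{sk}}(\cA',\cC))\ .
\]
It follows that $L$ inverts $\cA\times\cA'\to L\cA\times\cA'$. By
\cite[Prop.~2.2.1.9]{HA}, a localization with this property is symmetric monoidal
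with a lax symmetric monoidal right adjoint, and so it induces an adjunction on
commutative algebras. The resulting tensor product on $\St$ corepresents functors
preserving colimits in each variable, so it is the Lurie tensor product.
\end{proof}

The next statement is known, see \cite{BD}. We include an argument which makes no
use of dualizability.

\begin{lem}\label{lem:pres}
The category $\EE$ is presentable.
\end{lem}

\begin{proof}
Let $\Alg_{\sep}$ be the essentially small category of separable $C^{*}$-algebras.
We mark it as in Definition~\ref{def:hom}, allowing only countable directed systems
in the second condition. Since $\Alg\simeq\mathrm{Ind}_{\aleph_{1}}(\Alg_{\sep})$,
restriction identifies the functors $H:\Alg\to\cC$ preserving $\aleph_{1}$-filtered
colimits with all functors $\Alg_{\sep}\to\cC$, for $\cC$ in $\St$. We claim that
such an $H$ is homological if its restriction is a morphism of sketches.

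The sequence $0\to J\to A\to A/J\to0$ is the $\aleph_{1}$-filtered colimit of the
sequences $0\to J\cap A'\to A'\to A'/(J\cap A')\to0$ over the separable subalgebras
$A'$ of $A$. Similarly, $A\to A\otimes N$ is the colimit of the maps
$A'\to A'\otimes N$, and a countable directed system is the $\aleph_{1}$-filtered
colimit of its subsystems of separable subalgebras. Hence $H$ satisfies the first
and third conditions of Definition~\ref{def:hom} and preserves countable directed
colimits. Every directed set is the $\aleph_{1}$-filtered union of its countable
directed subsets, so $H$ preserves all filtered colimits. This proves the claim.

It follows that $\EE\simeq L(\Alg_{\sep})$. The latter is the localization of
$\Fun(\Alg_{\sep}^{\op},\Sp)$ at a small set of morphisms, and is therefore
presentable.
\end{proof}

\end{document}
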